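\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Fuk}{\mathrm{Fuk}(X)}
\newcommand{\QH}{QH^\bullet(X)}
\newcommand{\Tw}{\mathrm{Tw}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\muk}[2]{\langle #1,#2\rangle_{\mathrm{Muk}}}
\newcommand{\cyc}[2]{\langle #1,#2\rangle_{\mathrm{cyc}}}
\newcommand{\pd}[2]{\langle #1,#2\rangle_X}

\begin{document}
\title{Automatic split generation from traces and ghost maps}
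\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a subcategory of the Fukaya category of a compact symplectic manifold $X$, with non-degenerate Mukai pairing. Under standard assumptions on the open-closed maps, Sanda proved that $\A$ split generates the summand cut out by an idempotent $e\in\QH$, and that its Hochschild invariants are isomorphic to $\QH e$. We give a short, self-contained proof. The idempotent is obtained by taking an orthogonal complement. Generation follows because a Hochschild cycle with at most $\ell$ letters pairs to zero with every composite of $\ell$ ghost maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result}
Let $X$ be a compact symplectic manifold of dimension $2n$. We write $\Fuk$ for the Fukaya category, over the Novikov field $\Lambda$, attached to a finite transverse collection of weakly unobstructed Lagrangians. It is related to quantum cohomology by maps
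\[
\p:HH_\bullet(\Fuk)\to QH^{\bullet+n}(X),\qquad \q:\QH\to HH^\bullet(\Fuk).
\]
The properties we need are listed in Assumption \ref{oc}; all of them are assumed in \cite{San}. For the construction of the category and the maps, see \cite{AFOOO}. An idempotent $e\in\QH$ determines the subcategory $\Fuk_e$ of objects on which $\q(e)$ acts as the identity. Our purpose is to give a simpler proof of the following theorem of Sanda \cite[Theorem 1.1 and \S4.3]{San}.

\begin{theorem}[Theorem \ref{main}]\label{intro}
Under Assumption \ref{oc}, let $\A\subset\Fuk$ be a subcategory whose Mukai pairing is non-degenerate. Then $\A$ lies in $\Fuk_e$ and split generates it, for some idempotent $e\in\QH$. Furthermore, $\p$ gives an isomorphism $HH_\bullet(\A)\cong QH^{\bullet+n}(X)e$, and $\q$ gives a ring isomorphism $\QH e\cong HH^\bullet(\A)$.
\end{theorem}

\begin{remark}
Following work of Perutz--Sheridan \cite{PS}, Ganatra \cite{Gan} independently obtained a version for homologically smooth $\A$. Smith \cite{Smi} adapted Sanda's argument to monotone Fukaya categories without a cyclic structure. These arguments go through the generation criterion of Abouzaid \cite{Abo}, whose version for general compact $X$ is established in \cite{AFOOO}.
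\end{remark}

\subsection{The method}
The image of $HH_\bullet(\A)$ in $\QH$ is the orthogonal complement of an ideal, and the Poincar\'e pairing is non-degenerate on it. It is therefore a ring factor $\QH e$, and both isomorphisms follow by linear algebra.

For generation, choose a Hochschild cycle $\alpha$ of $\A$ with $\p(\alpha)=e$, and let $G$ be the sum of the objects occurring in it. A morphism is a \emph{ghost} if $\Hom^\bullet(G,-)$ sends it to zero. The proof rests on the following fact.

\begin{proposition}[Proposition \ref{ghost}]
If every term of $\alpha$ has at most $\ell$ letters, then $\muk{\alpha}{x}=0$ for every endomorphism $x$ which is a composite of $\ell$ ghosts.
\end{proposition}

On an object $K$ of $\Fuk_e$, the functional $\muk{\alpha}{-}$ is the Poincar\'e duality trace, up to sign. So every composite of $\ell$ ghosts starting at $K$ vanishes. Coning off all maps from $G$, $\ell$ times in succession, then exhibits $K$ as a summand of a twisted complex over $\A$.

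The proof in \cite{San} uses the cap product and its module relations, a lemma on idempotents in Hochschild cohomology, a chain-level coproduct built from dual bases, and Abouzaid's lemma on tensor products of Yoneda modules. None of these is needed here, and we do not quote any generation criterion. The cyclic structure enters only through two dualities on cohomology.

\begin{remark}
Several ingredients are borrowed. Injectivity of $\p$ is deduced from the Mukai pairing as in \cite{GPS,Gan,San}, and an orthogonal splitting of $\QH$ along the kernel of a closed-open map appears in \cite[Theorem A]{Smi}. Ghost maps go back to Kelly \cite{Kel}. The tower of cones is the standard converse to the ghost lemma (see \cite{Chr} and \cite[\S2]{BFK}), and Seidel uses iterated twists in the same way in \cite[\S5]{Sei}. It takes the place of the truncated bar complex of \cite{Abo}. The trace in \S\ref{sectrace} is of the kind studied in \cite{FLS,Shk,She}. Our contribution is to connect the Mukai pairing to the tower by Proposition \ref{ghost}.
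\end{remark}

\subsection{Plan of the paper}
Conventions are fixed in \S\ref{prelim}. In \S\ref{secgen} we prove the vanishing on ghosts and deduce a generation statement for cyclic $A_\infty$ categories. Theorem \ref{intro} is proved in \S\ref{secfuk}.

\section{Preliminaries on $A_\infty$ categories}\label{prelim}

We work over a field $\Bbbk$. Vector spaces are $\mathbb Z/2$-graded, and elements appearing in formulas are homogeneous. Put $|x|'=|x|-1$. For a string $w=x_1\cdots x_k$, put $|w|'=|x_1|'+\dots+|x_k|'$.

\subsection{$A_\infty$ categories}
Our $A_\infty$ categories are uncurved and strictly unital, with finite dimensional morphism complexes. Subcategories are full. The operations
\[
m=m_s:\hom(X_0,X_1)\otimes\dots\otimes\hom(X_{s-1},X_s)\to\hom(X_0,X_s)
\]
are odd for the grading $|\cdot|'$ and satisfy
\begin{equation}\label{ainf}
\sum_{0\le i<j\le s}(-1)^{|x_1\cdots x_i|'}\,m\bigl(x_1,\dots,x_i,m(x_{i+1},\dots,x_j),x_{j+1},\dots,x_s\bigr)=0 .
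\end{equation}
The cohomology of $\hom(K,K')$ is denoted by $\Hom^\bullet(K,K')$, with composition $g\circ f=(-1)^{|f|}[m_2(f,g)]$. (Arrows are read in the opposite direction in \cite{San}, which does not affect split generation.)

The finite twisted complexes over an $A_\infty$ category $\CC$ form an $A_\infty$ category $\Tw\CC\supset\CC$ of the same kind. The category $H^0(\Tw\CC)$ is triangulated and is generated by $\CC$ under shifts and cones \cite[\S3]{Sei}. An object is \emph{split generated} by $\A\subset\CC$ if it is a direct summand of an object in the triangulated subcategory generated by $\A$. If this holds for all objects of a subcategory $\mathscr B\supset\A$, we say that $\A$ split generates $\mathscr B$. Equivalently, the inclusion $D^\pi(\A)\to D^\pi(\mathscr B)$ of split-closed derived categories is an equivalence.

\subsection{Hochschild invariants and the Mukai pairing}
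Hochschild chains of $\CC$ are finite sums of cyclically composable tensors $a=a_0[a_1|\cdots|a_s]$. We say that such a tensor has $s+1$ \emph{letters}. With $\kappa_i=(-1)^{|a_0\cdots a_i|'\,|a_{i+1}\cdots a_s|'}$, the differential is
\begin{align*}
b(a)={}&\sum_{0\le i<j\le s}(-1)^{|a_0\cdots a_i|'}a_0[a_1|\cdots|m(a_{i+1},\dots,a_j)|\cdots|a_s]\\
&+\sum_{0\le j\le i\le s}\kappa_i\,m(a_{i+1},\dots,a_s,a_0,\dots,a_j)[a_{j+1}|\cdots|a_i].
\end{align*}
An element of $\Hom^\bullet(K,K)$ thus gives a one-letter class in $HH_\bullet(\CC)$.

Hochschild cohomology $HH^\bullet(\CC)$ is a unital ring, and restriction to a subcategory is a unital ring homomorphism. A class $\varphi$ has a length zero component $\varphi_K\in\Hom^\bullet(K,K)$ at each object $K$. For the unit, this component is $1_K$.

The Mukai pairing on $HH_\bullet(\CC)$ is due to Shklyarov \cite{Shk}. It is given by an explicit formula \cite[Proposition 5.22]{She}, which we take with the signs of \cite[\S2.4]{San}. The formula involves only the objects occurring in its two arguments, so inclusions of subcategories preserve the pairing. We need it only when the second argument is a single letter $x\in\hom(K,K)$, where it reads
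\begin{equation}\label{mukai}
\muk{a}{x}=\sum_{0\le j\le i\le s}\kappa_i\,\tr\Bigl(y\mapsto(-1)^{1+|u|'+|x||y|}\,m\bigl(u,m(v,y,x)\bigr)\Bigr).
\end{equation}
Here $u=a_{i+1}\cdots a_sa_0\cdots a_j$ and $v=a_{j+1}\cdots a_i$. The trace is taken on $\hom(X',K)$, where $X'$ is the source of the first letter of $u$.

\subsection{Cyclic symmetry}
An \emph{$n$-cyclic} structure on $\CC$ consists of perfect pairings $\cyc{-}{-}:\hom(K,K')\otimes\hom(K',K)\to\Bbbk$ of degree $n$. They are required to make $\cyc{m(x_1,\dots,x_{s-1})}{x_s}$ invariant under rotation of the $x_i$, with the Koszul sign for $|\cdot|'$. Set $\int_Kx=\cyc{1_K}{x}$. We use the two usual dualities.
\begin{itemize}
\item[(D1)] Since $\int_Km_2(f,g)=\cyc{f}{g}$, the pairing $\int_Kg\circ f$ between $\Hom^\bullet(K,K')$ and $\Hom^\bullet(K',K)$ is perfect.
\item[(D2)] The formula
\[
\cyc{\varphi}{a_0[a_1|\cdots|a_s]}=(-1)^{|a_0|'|a_1\cdots a_s|'}\cyc{\varphi(a_1,\dots,a_s)}{a_0}
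\]
identifies Hochschild cochains with the dual of Hochschild chains. It gives $HH^\bullet(\A)\cong HH_\bullet(\A)^\vee$ for every $\A\subset\CC$, with restriction dual to inclusion.
\end{itemize}

\begin{lemma}\label{dual}
Let $\CC$ be $n$-cyclic and let $K\in\CC$. Then the pairing in {\rm(D1)} is perfect for every $K'\in\Tw\CC$.
\end{lemma}
\begin{proof}
The pairing defines a natural map $\Hom^\bullet(K,-)\to\Hom^\bullet(-,K)^\vee$ of homological functors. It is bijective on objects of $\CC$ and their shifts, and hence on iterated cones by the five lemma.
\end{proof}

\section{Traces and split generation}\label{secgen}

Fix an $A_\infty$ category $\CC$ and a Hochschild cycle $\alpha$ of $\CC$ whose terms have at most $\ell$ letters, where $\ell\ge1$. Let $G\in\Tw\CC$ be the direct sum of the finitely many objects occurring in $\alpha$. Put $E=\hom(G,G)$. For $K\in\Tw\CC$, let $M_K=\hom(G,K)$, graded by $|\cdot|'$. The operations vanish on non-composable strings of matrix entries. We may therefore regard $\alpha$ as a Hochschild cycle of $E$ and take the trace in \eqref{mukai} on $M_K$.

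\subsection{The Mukai pairing as a trace}\label{sectrace}
A \emph{word} is a tensor $w=a_1\cdots a_k$ of elements of $E$, with $k\ge0$, in which at most one letter is marked. Let $W$ be the space spanned by words, graded by $|w|'$. It carries the bar differential
\[
dw=\sum_{0\le i<j\le k}(-1)^{|a_1\cdots a_i|'}a_1\cdots a_i\,m(a_{i+1},\dots,a_j)\,a_{j+1}\cdots a_k ,
\]
where the new letter is marked exactly when one of its inputs is. To a Hochschild chain we assign the sum of its rotations, with $a_0$ marked:
\[
R\bigl(a_0[a_1|\cdots|a_s]\bigr)=\sum_{i=0}^s\kappa_i\,a_{i+1}\cdots a_s\,\underline{a_0}\,a_1\cdots a_i .
\]
Then
\begin{equation}\label{rot}
dR=Rb .
\end{equation}
Indeed, a term on either side is obtained by applying $m$ to a block of consecutive letters of the cyclic word, and cutting the cycle at a gap which is not inside the block. On both sides, its sign is the Koszul sign for putting the symbols $m,a_0,\dots,a_s$ in their new order.

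For $K,K'\in\Tw\CC$, set $P(K,K')=\Hom_\Bbbk\bigl(W,\Hom_\Bbbk(M_K,M_{K'})\bigr)$. Elements of these spaces are composed by
\begin{equation}\label{conv}
(st)(w)=\sum_{w=uv}(-1)^{|t||u|'}s(u)\,t(v),
\end{equation}
where $u$ or $v$ may be empty. The operation $y\mapsto m(w,y)$ defines two odd elements $\mu,\nu\in P(K,K)$: the element $\mu$ is this operation on unmarked words and zero on marked words, and $\nu$ is the reverse. The relation \eqref{ainf} for the inputs $(w,y)$ says that
\[
\mu\circ d+\mu\mu=0,\qquad \nu\circ d+\mu\nu+\nu\mu=0 .
\]
Define
\[
\partial t=\mu t-(-1)^{|t|}(t\mu+t\circ d).
\]
Since $d$ is a coderivation for cutting words in two, $\partial$ obeys the Leibniz rule. The two relations above give $\partial^2=0$ and $\partial\nu=0$. On unmarked words, this is the usual dg category of $A_\infty$ modules over $E$.

We also recall the Yoneda functor. For composable morphisms $x_1,\dots,x_k$ of $\Tw\CC$, let $Y(x_1,\dots,x_k)$ vanish on marked words, and on unmarked words put
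\[
Y(x_1,\dots,x_k)(w)\,y=(-1)^{|x_1\cdots x_k|'(|w|'+|y|')}\,m(w,y,x_1,\dots,x_k).
\]
The relation \eqref{ainf} for $(w,y,x)$ reads $\partial Y(x)=-Y(m_1x)$. For $(w,y,f,g)$, with $f$ and $g$ cocycles, it reads
\begin{equation}\label{yoneda}
\partial Y(f,g)=-Y(m_2(f,g))-(-1)^{|f||g|'}\,Y(g)Y(f).
\end{equation}
So on cohomology $Y$ respects composition up to sign.

\begin{lemma}\label{trace}
Let $K\in\CC$. For $t\in P(K,K)$, let $T(t)=\str t(R\alpha)$ be the supertrace of $t(R\alpha)$ on $M_K$. Then
\begin{enumerate}
\item $T(\partial t)=0$ for all $t$;
\item $\muk{\alpha}{x}=T(\nu\,Y(x))$ for all $x\in\hom(K,K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{conv}, $T(st)$ is a sum over the ways of cutting a rotation of a term of $\alpha$ into two pieces $uv$. The exchange $(u,v)\mapsto(v,u)$ permutes these cuts, and the coefficients of $uv$ and $vu$ in $R\alpha$ differ by $(-1)^{|u|'|v|'}$. Also
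\[
\str\bigl(s(u)t(v)\bigr)=(-1)^{(|s|+|u|')(|t|+|v|')}\str\bigl(t(v)s(u)\bigr).
\]
Hence $T(st)=(-1)^{|s||t|}T(ts)$, and the two terms of $\partial t$ containing $\mu$ cancel under $T$. The remaining term contributes $\pm\str t(dR\alpha)$. This is zero by \eqref{rot}, since $b\alpha=0$.

(2) Only cuts with the marked letter in $u$ contribute to $T(\nu Y(x))$, and these are the pairs $(u,v)$ in \eqref{mukai}. Apart from $\kappa_i$, the sign of the diagonal entry at $y$ has exponent
\[
|x||u|'+|x|'(|v|'+|y|')+|y|'\equiv|u|'+|x|'|uv|'+|x||y|' .
\]
The trace vanishes for degree reasons unless $|uv|'\equiv|x|'$. In that case the exponent is $1+|u|'+|x||y|$, as in \eqref{mukai}.
\end{proof}

\subsection{Ghost maps}
\begin{definition}
A homogeneous morphism $f\in\Hom^\bullet(K,K')$ between twisted complexes is a \emph{ghost} if the induced map $\Hom^\bullet(G,K)\to\Hom^\bullet(G,K')$ is zero.
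\end{definition}

\begin{proposition}\label{ghost}
Let $K\in\CC$, and let $x=f_\ell\circ\dots\circ f_1\in\Hom^\bullet(K,K)$ be a composite of $\ell$ ghosts. Then $\muk{\alpha}{x}=0$.
\end{proposition}
\begin{proof}
Represent $x$ and the $f_i$ by cocycles. The value of $Y(f_i)$ on the empty word is the chain map $y\mapsto\pm m_2(y,f_i)$. It vanishes on cohomology, so it is null-homotopic, since we work over a field. Regard a null-homotopy as an element $h_i$ supported on the empty word. Then
\[
t_i=Y(f_i)-\partial h_i
\]
is a cocycle which vanishes on the empty word. By \eqref{yoneda} and $\partial\nu=0$, the cocycle $\nu Y(x)$ is cohomologous to $\pm\nu\,t_\ell\cdots t_1$. Lemma \ref{trace} therefore gives
\[
\muk{\alpha}{x}=\pm T(\nu\,t_\ell\cdots t_1).
\]
Each of the $\ell+1$ factors vanishes on the empty word. By \eqref{conv}, their product vanishes on all words with at most $\ell$ letters, and in particular on $R\alpha$.
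\end{proof}

\subsection{Split generation}
The next statement is a form of the cyclic version of Abouzaid's criterion in \cite[\S2.6]{San}.

\begin{theorem}\label{gen}
Suppose that $\CC$ is $n$-cyclic and that $\alpha$ is a Hochschild cycle of a subcategory $\A\subset\CC$. Let $K\in\CC$ satisfy $\int_Kx=\pm\muk{\alpha}{x}$ for every homogeneous $x\in\Hom^\bullet(K,K)$. Then $K$ is split generated by $\A$.
\end{theorem}
\begin{proof}
Put $K_0=K$. For $i=1,\dots,\ell$, complete the evaluation map to an exact triangle
\[
\Hom^\bullet(G,K_{i-1})\otimes G\longrightarrow K_{i-1}\xrightarrow{\ f_i\ }K_i\longrightarrow .
\]
The first term is a finite sum of copies of $G$ and $G[1]$. The evaluation map is surjective on $\Hom^\bullet(G,-)$, so $f_i$ is a ghost. Put $f=f_\ell\circ\dots\circ f_1$.

For every homogeneous $g\in\Hom^\bullet(K_\ell,K)$, the morphism $g\circ f_\ell$ is again a ghost, so $g\circ f$ is a composite of $\ell$ ghosts. By Proposition \ref{ghost},
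\[
\int_Kg\circ f=\pm\muk{\alpha}{g\circ f}=0 .
\]
Lemma \ref{dual} now gives $f=0$, so $K[1]$ is a direct summand of $\mathrm{Cone}(f)$. By the octahedral axiom, $\mathrm{Cone}(f)$ is an iterated extension of the $\ell$ objects $\mathrm{Cone}(f_i)$. Each of these is a finite sum of shifts of objects of $\A$.
\end{proof}

\section{Fukaya categories and open-closed maps}\label{secfuk}

\subsection{Assumptions}
We now take $\Bbbk=\Lambda$. The ring $(\QH,*)$ is finite dimensional, unital and graded commutative. Its Poincar\'e pairing is perfect and graded symmetric, and satisfies $\pd{x*y}{z}=\pd{x}{y*z}$. The following is the part of the hypotheses of \cite[\S4.1]{San} that we use.

\begin{assumption}\label{oc}
$\Fuk$ is an $n$-cyclic $A_\infty$ category, and
\[
\q:\QH\to HH^\bullet(\Fuk)
\]
is a unital homomorphism of graded rings. The map $\p:HH_\bullet(\Fuk)\to QH^{\bullet+n}(X)$ defined by
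\begin{equation}\label{adj}
\pd{z}{\p(a)}=(-1)^{n|a|}\cyc{\q(z)}{a}
\end{equation}
satisfies the Cardy relation
\begin{equation}\label{cardy}
\pd{\p(a)}{\p(a')}=\pm\muk{a}{a'},
\end{equation}
with a sign depending only on $n$ and $|a|$.
\end{assumption}

For $\A\subset\Fuk$, let $\p_\A$ be the composite of $HH_\bullet(\A)\to HH_\bullet(\Fuk)$ with $\p$, and let $\q_\A$ be $\q$ followed by restriction to $\A$. For an idempotent $e\in\QH$, the subcategory $\Fuk_e$ consists of the objects $K$ with $\q(e)_K=1_K$.

We call the Mukai pairing of $\A$ \emph{non-degenerate} if $\muk{a}{-}$ vanishes on $HH_\bullet(\A)$ only for $a=0$. This holds under the hypothesis of \cite{San}, which asks that the map $HH_\bullet(\A)\to HH_\bullet(\A)^\vee\cong HH^\bullet(\A)$ defined by the pairing be an isomorphism.

\subsection{The idempotent}
\begin{lemma}\label{idem}
If the Mukai pairing of $\A$ is non-degenerate, there is an even idempotent $e\in\QH$ with $\q_\A(e)=1$ such that
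\[
\p_\A:HH_\bullet(\A)\to QH^{\bullet+n}(X)e,\qquad \q_\A:\QH e\to HH^\bullet(\A)
\]
are isomorphisms.
\end{lemma}
\begin{proof}
Consider the graded subspaces $V=\operatorname{im}\p_\A$ and $I=\ker\q_\A$ of $\QH$. By \eqref{adj} and (D2), we have $I=V^\perp$. If $a$ is homogeneous and $\p_\A(a)\in V^\perp$, then $a=0$ by \eqref{cardy} and non-degeneracy. Hence $\p_\A$ is injective and $V\cap I=0$, so that
\[
\QH=V\oplus I .
\]
The kernel $I$ is an ideal. So is $V=I^\perp$, because $\pd{z}{y*v}=\pd{z*y}{v}=0$ for $z\in I$, $y\in\QH$ and $v\in V$. The decomposition is therefore a product of rings.

Let $e$ be the component of $1$ in $V$. It is an even idempotent with $V=\QH e$, and $\q_\A(e)=1$ because $1-e\in I$. Finally, $\q_\A$ is injective on $V$, and $\dim V=\dim HH_\bullet(\A)=\dim HH^\bullet(\A)$ by (D2).
\end{proof}

\subsection{Automatic split generation}
\begin{theorem}[Sanda]\label{main}
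Let $\A\subset\Fuk$ be a subcategory with non-degenerate Mukai pairing. Then there is an idempotent $e\in\QH$ with the following properties.
\begin{enumerate}
\item $\A\subset\Fuk_e$, and $\A$ split generates $\Fuk_e$.
\item $\p_\A:HH_\bullet(\A)\to QH^{\bullet+n}(X)e$ is an isomorphism.
\item $\q_\A$ restricts to a ring isomorphism $\QH e\to HH^\bullet(\A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $e$ from Lemma \ref{idem}. Then (2) and (3) hold, and $\q_\A(e)=1$ shows that $\A\subset\Fuk_e$. Choose a homogeneous Hochschild cycle $\alpha$ of $\A$ with $\p_\A(\alpha)=e$. For $K\in\Fuk_e$ and homogeneous $x\in\Hom^\bullet(K,K)$, equations \eqref{adj} and \eqref{cardy} give
\[
\int_Kx=\cyc{\q(e)_K}{x}=\pm\pd{e}{\p(x)}=\pm\pd{\p(\alpha)}{\p(x)}=\pm\muk{\alpha}{x}.
\]
By Theorem \ref{gen}, $K$ is split generated by $\A$.
\end{proof}

\begin{remark}
The proof gives a bound which is uniform in $K$. If $e$ is the image of a cycle with at most $\ell$ letters, then every object of $\Fuk_e$ is a summand of an iterated extension of $\ell$ finite sums of shifts of the objects occurring in that cycle.
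\end{remark}

\begin{thebibliography}{99}
\bibitem{Abo} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES \textbf{112} (2010), 191--240.
\bibitem{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.
\bibitem{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. \textbf{189} (2012), 359--430.
\bibitem{Chr} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.
\bibitem{FLS} B. Feigin, A. Losev and B. Shoikhet, \emph{Riemann--Roch--Hirzebruch theorem and topological quantum mechanics}, arXiv:math/0401400.
\bibitem{Gan} S. Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.
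\bibitem{GPS} S. Ganatra, T. Perutz and N. Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.
\bibitem{Kel} G. M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.
\bibitem{PS} T. Perutz and N. Sheridan, \emph{Automatic split-generation for the Fukaya category}, arXiv:1510.03848.
\bibitem{San} F. Sanda, \emph{Computation of quantum cohomology from Fukaya categories}, arXiv:1712.03924.
\bibitem{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\bibitem{She} N. Sheridan, \emph{Formulae in noncommutative Hodge theory}, arXiv:1510.03795.
\bibitem{Shk} D. Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. \textbf{106} (2013), 1--32.
\bibitem{Smi} J. Smith, \emph{Quantum cohomology and Fukaya summands from monotone Lagrangian tori}, J. \'Ec. polytech. Math. \textbf{12} (2025), 287--318.
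\end{thebibliography}

\end{document}
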